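\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\Pair}{\mathrm{Pair}}
\newcommand{\Star}{\mathrm{Star}}
\newcommand{\disp}{\mathrm{disp}}
\newcommand{\hp}{\hat p}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{Instance-Optimal Estimation of Discrete Distributions\\ Under Local Privacy Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

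\begin{document}
\maketitle

\begin{abstract}
We ask how accurately each individual discrete distribution can be learned under local differential privacy (LDP). The benchmark is the best fully interactive protocol designed with knowledge of the distribution up to a relabeling of its symbols. We show that one non-interactive protocol, which knows nothing about the distribution, matches this benchmark for every distribution and every privacy level $\eps$. It loses constant factors in the error and in the number $n$ of users, and an additive remainder. For $\eps\le1$ the remainder is $(n\eps^2)^{-1/4}$ up to logarithmic factors, and this exponent is optimal. The protocol is therefore nearly minimax for all classes closed under relabeling at once, sparse distributions being one example. Our upper bound combines random hashing with held-out averaging. Our lower bound identifies the benchmark, up to constants, with the risk of a one-dimensional decision problem.
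\end{abstract}

\section{Introduction}

Learning a histogram from privatized reports is one of the basic tasks of private data analysis. Its worst-case cost is well understood and very high: in the high privacy regime, the number of users must grow quadratically with the size of the alphabet. Distributions of words, URLs or locations are far from the worst case, and one would like to pay only for the distribution at hand. Acharya, Kairouz, Liu and Sun~\cite{AKLS} showed that this is possible for distributions with a small unknown support. Sparsity is only one kind of simplicity, however. A distribution may have a heavy tail, be nearly flat, or have a few large symbols above a wide flat background, and the analyst rarely knows which. Different shapes could call for different mechanisms, or for many rounds of interaction. We show that they do not, and we determine the cost of learning every shape.

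\subsection{Notations and problem set-up}

Write $\triangle_k$ for the set of distributions on $[k]=\{1,\dots,k\}$. Each of $n$ users holds an independent sample $X_i$ from an unknown $p\in\triangle_k$. Errors are measured in $\ell_1$, which is twice the total variation distance. Logarithms are natural, and $\lesssim$ and $\asymp$ hide universal constants. For a vector $v$ and a set $G$ we write $v(G)=\sum_{x\in G}v_x$.

\medskip\noindent\textbf{Protocols.}
A \emph{fully interactive} protocol builds a public transcript $T$, which starts with any shared randomness. At each step, the transcript so far selects a user. She posts a message that depends on her sample, the transcript and her private coins. Users may speak any number of times. Grouping the steps by speaker gives the usual factorization
\begin{equation}\label{eq:factor}
\Pr(T=t\mid x_1,\dots,x_n)=\prod_{i=1}^n g_i(t,x_i)
\end{equation}
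for some nonnegative functions $g_i$. We write transcripts as discrete; in general, read probabilities as densities. A protocol is \emph{non-interactive} if each user posts one message, which does not depend on the other messages.

\medskip\noindent\textbf{Local differential privacy.}
A protocol is $\eps$-LDP if changing one user's input changes the probability of each transcript by a factor of at most $e^\eps$. A protocol with a single user is called a channel. For a channel $W$, we write $WP$ for the law of the output when the input has law $P$.

\medskip\noindent\textbf{The benchmark.}
For a permutation $\pi$ of $[k]$, let $p^\pi$ be the corresponding relabeling of $p$. Define
\[
\OPT_n(p):=\inf\ \max_\pi\ \E_{p^\pi}\norm{\hp(T)-p^\pi}_1,
\]
where the infimum is over all fully interactive $\eps$-LDP protocols with at most $n$ users and all estimators $\hp$ with values in $\mathbb R^k$. Both the protocol and the estimator may be tailored to the multiset of probabilities of $p$. If a class $\mathcal P\subseteq\triangle_k$ is closed under relabeling, its minimax risk is at least $\OPT_n(p)$ for each $p\in\mathcal P$.

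\subsection{Previous results and our contribution}

For $\eps=O(1)$, learning all of $\triangle_k$ to accuracy $\alpha$ takes $\Theta(k^2/(\alpha^2\eps^2))$ users~\cite{DJW,KBR,YB}, and sequential interaction does not reduce this order~\cite{ACLST}. For distributions supported on at most $s\le k/100$ symbols, \cite{AKLS} proved that the non-interactive sample complexity is
\begin{equation}\label{eq:sparse}
\Theta\left(\frac{s^2\log(k/s)}{\alpha^2\eps^2}\right),
\end{equation}
using an estimator that is given $s$. Each of these results concerns the hardest member of one class. Our main result holds for each distribution separately. Put
\[
\kappa:=1-e^{-\eps},\qquad \sigma:=\sqrt{\frac{e^{-\eps}}{n\kappa^2}},\qquad
r_n:=\sqrt{\sigma\log(2+1/\sigma)}+\frac1{(n\kappa)^{1/3}}+\Big(\sigma+\frac1{n\kappa}\Big)\sqrt{\log(ek)} .
\]

\begin{theorem}[Instance optimality]\label{thm:main}
There are universal constants $c,C>0$ such that the following holds for all $\eps>0$, $k$ and $n$. Algorithm~\ref{alg} is a non-interactive $\eps$-LDP protocol with $2n$ users, each sending $\lceil\eps/\log2\rceil$ bits, and for every $p\in\triangle_k$,
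\[
\E\norm{\hp-p}_1\le C\cdot\OPT_{\lfloor cn\rfloor}(p)+C\,r_n .
\]
\end{theorem}

When $\eps\le1$ and $n\eps^2\ge2$, the remainder satisfies
\[
r_n\lesssim\frac{\sqrt{\log(n\eps^2)}}{(n\eps^2)^{1/4}}+\sqrt{\frac{\log(ek)}{n\eps^2}} .
\]
So suppose that, for some $\alpha\le1/2$, some protocol tailored to the shape of $p$ achieves $\OPT_{n_0}(p)\le\alpha$. Then Algorithm~\ref{alg} has error $O(\alpha)$ with
\[
O\left(n_0+\frac{\log^2(1/\alpha)}{\alpha^4\eps^2}+\frac{\log k}{\alpha^2\eps^2}\right)
\]
users. Beyond this overhead, knowledge of the shape and unlimited interaction are together worth only constant factors. For $\eps\ge1$ the leading terms of $r_n$ are $(ne^\eps)^{-1/4}$ and $n^{-1/3}$, up to logarithmic factors. The algorithm uses public hash functions. It can also be run with private coins, with $O(\log k+\eps)$ bits per user.

Our second result determines the benchmark itself. Let $B$ and $\gamma$ be the constants in~\eqref{eq:params} below, for which $B\asymp e^\eps$ and $\gamma\asymp\kappa$. Let $Z_x\sim\mathrm{Bin}(n,1/B+\gamma p_x)$, and define the \emph{separable risk}
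\[
\Sep_n(p):=\min_{\delta:\mathbb N\to\mathbb R}\ \sum_{x\in[k]}\E\left|p_x-\delta\big(\lfloor\sqrt{Z_x}\rfloor\big)\right| .
\]
This is the error of guessing each probability from one noisy count. The best $\delta(j)$ is a weighted median of the entries of $p$, so $\Sep_n(p)$ is easy to compute.

\begin{theorem}[The cost of each distribution]\label{thm:char}
There are universal constants $c,C>0$ such that for all $\eps>0$, $k$, $n$, and all $p\in\triangle_k$ with $\norm p_\infty\le1/2$,
\[
\OPT_n(p)\le\Sep_n(p)\le C\cdot\OPT_{\lfloor cn\rfloor}(p).
\]
If $\norm p_\infty>1/2$, the same holds with $Ce^{-cn\kappa^2}$ added to the right side.
\end{theorem}

Theorem~\ref{thm:char} has no remainder of polynomial size, no logarithmic factors, and no condition relating $n$, $k$ and $\eps$. In the high privacy regime the counts are nearly Gaussian, and in the low privacy regime they are nearly Poisson. The theorem covers both regimes and the transition between them.

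Taking the supremum in Theorem~\ref{thm:main} over a class gives the following.

\begin{corollary}\label{cor:class}
Let $\mathcal P\subseteq\triangle_k$ be closed under relabeling, and let $R_n(\mathcal P)$ be its minimax $\ell_1$ risk over fully interactive $\eps$-LDP protocols with at most $n$ users. On $\mathcal P$, Algorithm~\ref{alg} has risk at most $C\,R_{\lfloor cn\rfloor}(\mathcal P)+Cr_n$.
\end{corollary}

This covers sparse and approximately sparse distributions, power laws, $\ell_q$ balls and entropy constraints, with the same algorithm in each case. Our analysis actually gives a remainder that depends on $p$ and can be much smaller than $r_n$. We illustrate this by recovering the upper bound in~\eqref{eq:sparse} at every accuracy and without knowledge of $s$. The price of not knowing $s$ is raised as a question in~\cite[Section 4]{AKLS}.

\begin{corollary}\label{cor:sparse}
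Let $\eps\le1$, and let $\mathrm{tail}_s(p)$ be the mass outside the $s$ most likely symbols. For every $p\in\triangle_k$, Algorithm~\ref{alg} satisfies
\[
\E\norm{\hp-p}_1\lesssim\min_{1\le s\le k}\left\{\mathrm{tail}_s(p)+s\sqrt{\frac{\log(ek/s)}{n\eps^2}}\right\}.
\]
\end{corollary}

Finally, the exponent $1/4$ cannot be improved, even with interaction.

\begin{proposition}\label{prop:remainder}
Fix $c_1,C_1>0$. Let $\eps\le1$ and let $m=n\eps^2$ be sufficiently large. There is a $k\le m$ such that, for every fully interactive $\eps$-LDP protocol with $n$ users and every estimator, some $p\in\triangle_k$ has
\[
\E\norm{\hp-p}_1\ge C_1\cdot\OPT_{\lfloor c_1n\rfloor}(p)+\frac{c_2}{(m\log m)^{1/4}},
\]
where $c_2>0$ depends only on $c_1$.
\end{proposition}

We have made no attempt to optimize constants. Our theorems remain true if the benchmark is also limited to $\lceil\eps/\log 2\rceil$ bits per user, except for the first inequality of Theorem~\ref{thm:char}, which then still holds with public coins. They do not address communication constraints that are more stringent than this.

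\medskip\noindent\textbf{Organization.}
Section~\ref{sec:related} reviews the literature. Section~\ref{sec:ldp} describes the algorithm and proves Theorems~\ref{thm:main} and~\ref{thm:char}. Section~\ref{sec:cons} proves Corollary~\ref{cor:sparse} and Proposition~\ref{prop:remainder}. The proofs of the lemmas used for the upper bound are in the appendices.

\subsection{Related work}\label{sec:related}

Competing with an estimator that knows the distribution up to relabeling was proposed, without privacy, by Orlitsky and Suresh~\cite{OS} for KL divergence and by Valiant and Valiant~\cite{VV} for $\ell_1$. See~\cite{HNSW} for recent progress. The guarantee in~\cite{VV} has leading constant one and a remainder that decays polylogarithmically in $n$. In these works the observation is fixed and only the estimator is chosen. Under LDP the competitor also chooses what is observed, and may do so adaptively. Separable rules go back to the compound decision problem of Robbins~\cite{Robbins}, and their comparison with permutation-invariant rules in a fixed experiment is studied in~\cite{GR}.

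Under central differential privacy, Ye, Feldman and Talwar~\cite{YFT} give instance-optimal estimators in KL divergence. They select symbols with one half of the data and estimate their total mass with the other half. Our estimator uses the same idea, which is a form of the held-out estimator~\cite{JM} in the Good--Turing tradition. Our mechanism is the local hashing of Wang, Blocki, Li and Jha~\cite{WBLJ}. It is also the hashing scheme that~\cite{AKLS} uses under communication constraints, followed by randomized response. Post-processing of locally private counts using the shape of the distribution has been found to help in experiments~\cite{JG,WLLSL}. We are not aware of an optimality guarantee for such methods. Adaptation to unknown sparsity is classical in the Gaussian sequence model~\cite{ABDJ}.

Duchi and Ruan~\cite{DRuan} develop local minimax theory under LDP through two-point bounds. Such bounds do not capture the cost of searching a large alphabet. Chen, Kairouz and \"Ozg\"ur~\cite{CKO} give pointwise bounds under communication constraints when $n$ exceeds a polynomial in $k$. Their scheme has two rounds, and they conjecture that one round does not suffice in that model.

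Interaction can be powerful under LDP. It speeds up identity testing relative to non-interactive private-coin protocols~\cite{BB}, and full interaction can be exponentially stronger than sequential interaction~\cite{JMR}. It does not help in simple hypothesis testing~\cite{JMNR}. Like~\cite{BGMNW,DRogers,JMNR}, we handle full interaction through the factorization~\eqref{eq:factor}. The main new step in our lower bound is Lemma~\ref{lem:decomp}, which builds hard subproblems for an arbitrary distribution out of the errors of a single estimator.

\section{Instance-optimal estimation under LDP constraints}\label{sec:ldp}

Set
\begin{equation}\label{eq:params}
B:=2^{\lceil\eps/\log2\rceil},\qquad
\gamma:=\frac{e^\eps}{e^\eps+B-1}-\frac1B,\qquad
N:=n\gamma,\qquad b:=\frac nB,\qquad \theta:=\max\{1,\sqrt b\}.
\end{equation}
Since $B\ge2$ and $\gamma=\kappa(1-1/B)\,e^\eps/(e^\eps+B-1)$, we have
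\begin{equation}\label{eq:compare}
e^\eps\le B<2e^\eps,\qquad \kappa/6\le\gamma\le\kappa,\qquad \sqrt b/N\asymp\sigma .
\end{equation}
It is convenient to work on the scale of counts. For each symbol, let
\[
a_x:=Np_x,\qquad \mu_x:=b+a_x .
\]
Thus $a_x$ is the signal, $b$ is a uniform background created by privatization, and $\theta$ is roughly the smallest signal that can be seen above that background.

The algorithm uses the first half of the users to sort the symbols into groups with similar counts. It uses the second half to estimate the mass of each group, and spreads that mass evenly over the group. Groups whose average signal appears to be below $\theta$ may be huge, and direct estimates of their masses are very noisy. These groups are pooled, and the pool receives the mass that is left over.

\begin{algorithm}[h]
\caption{Hashing with held-out averaging}\label{alg}
\KwIn{$X_1,\dots,X_{2n}$ i.i.d.\ from $p\in\triangle_k$, and the privacy parameter $\eps$.}
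\KwOut{An estimate $\hp\in\triangle_k$.}
Draw independent uniformly random functions $h_1,\dots,h_{2n}:[k]\to[B]$.\\
User $i$ sends $Y_i=h_i(X_i)$ with probability $e^\eps/(e^\eps+B-1)$, and otherwise a uniformly random other element of $[B]$.\\
For each $x$, let $Z_x:=|\{i\le n:h_i(x)=Y_i\}|$ and $Z'_x:=|\{i>n:h_i(x)=Y_i\}|$.\\
Let $J_x:=\lfloor\sqrt{Z_x}\rfloor$. The \emph{groups} are the nonempty sets $G_j:=\{x:J_x=j\}$.\\
For each group $G$, let $\hat a_G:=Z'(G)-b|G|$. \emph{Keep} $G$ if $\hat a_G>\theta|G|$. Let the \emph{pool} $G_*$ be the union of the groups that are not kept.\\
Set $\tilde a_x:=\hat a_G/|G|$ for $x$ in a kept group $G$, and $\tilde a_x:=\big(N-\sum_{G\text{ kept}}\hat a_G\big)/|G_*|$ for $x\in G_*$.\\
Output the positive part of $\tilde a$, normalized to have sum one.
\end{algorithm}

The vector $\tilde a$ always has a positive entry, so the last step is well defined. For every $h_i$, the message $Y_i$ is a randomized response, so the protocol is $\eps$-LDP. The analysis needs only that each $h_i$ is three-wise independent. Such a function can be described with $O(\log k+\eps)$ bits, so each user can draw her own and send it along with $Y_i$. This gives the private-coin version.

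\subsection{Upper bounds under LDP constraints}\label{sec:upper}

Given $X_i$, the indicators $\one\{h_i(x)=Y_i\}$ are pairwise independent, with means $1/B+\gamma\one\{X_i=x\}$. Without the conditioning, two distinct indicators therefore have covariance $-\gamma^2p_xp_{x'}\le0$. Hence
\begin{equation}\label{eq:counts}
Z_x,\,Z'_x\sim\mathrm{Bin}(n,\mu_x/n),\qquad \Var\big(Z'(G)\big)\le\mu(G)\quad\text{for every fixed }G\subseteq[k].
\end{equation}
The law of $J_x$ depends only on $p_x$. So the estimator $(\delta(J_x))_{x\in[k]}$, with the $\delta$ that attains $\Sep_n(p)$, has the same risk on all relabelings of $p$. This proves the inequality $\OPT_n(p)\le\Sep_n(p)$ in Theorem~\ref{thm:char}.

We measure the separation between two count levels $u\ge0$ and $v>0$ in two ways:
\[
H(u,v):=\frac{(u-v)^2}{\max\{u,v\}},\qquad D(u,v):=|u-v|\log\left(1+\frac{|u-v|}v\right).
\]
These play the roles of the squared Hellinger distance and the KL divergence. Factoring $u-v$ and using $\log(1+t)\ge t/(1+t)$ gives
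\begin{equation}\label{eq:HD}
(\sqrt u-\sqrt v)^2\le H(u,v)\le4(\sqrt u-\sqrt v)^2,\qquad H(u,v)\le2D(u,v).
\end{equation}
Let $f_x(j):=\Pr(J_x=j)$. The next lemma is proved in Appendix~\ref{app:tail}.

\begin{lemma}\label{lem:tail}
For all $x$ and $j$,
\[
f_x(j)\le2e^{-D(j^2,\mu_x)/16}\le2e^{-(j-\sqrt{\mu_x})^2/32}.
\]
Moreover, $\sum_jf_x(j)\,e^{D(j^2,\mu_x)/32}\le C_0$ for a universal constant $C_0$.
\end{lemma}

Call $x$ \emph{light} if $a_x\le4\theta$ and \emph{heavy} otherwise. Let $V:=\{x:a_x\ge\theta/4\}$ be the set of \emph{visible} symbols, and let $V_i:=\{x\in V:\lfloor\sqrt{\mu_x}\rfloor=i\}$. Define
\[
\Low_n(p):=\min_{t\in\mathbb R}\sum_{x\text{ light}}|p_x-t|,\qquad
A_n(p):=\frac1N\left(\theta\sqrt{\log(ek)}+\sum_i\sqrt{\mu(V_i)}\right).
\]
The first quantity is the cost of treating all light symbols alike. The second is the cost of learning the masses of the groups. The following two lemmas are proved in Appendix~\ref{app:upper}.

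\begin{lemma}\label{lem:risk}
Algorithm~\ref{alg} satisfies $\E\norm{\hp-p}_1\lesssim\Sep_n(p)+\Low_n(p)+A_n(p)$.
\end{lemma}

\begin{lemma}\label{lem:rem}
For every $p\in\triangle_k$, $A_n(p)\lesssim r_n$.
\end{lemma}

It remains to show that no protocol can avoid the errors $\Sep_n(p)$ and $\Low_n(p)$.

\subsection{Lower bound under LDP constraints}\label{sec:lower}

We find two kinds of hard subproblems inside $p$. In the first, two symbols may have been exchanged. In the second, one symbol is hidden among many others. Fix $\eta:=2^{-13}$, and write $H_{xy}:=H(\mu_x,\mu_y)$ and $D_{xy}:=D(\mu_x,\mu_y)$.

\begin{itemize}
\item A \emph{pair} $\{x,y\}$ has value $|\mu_x-\mu_y|\,e^{-\eta H_{xy}}$. Let $\Pair(p)$ be the largest total value of a family of disjoint pairs.
\item A \emph{star} of value $g>0$ consists of a center $x$ and a set $F\subseteq[k]$ of leaves. We require that all $\mu_y$ with $y\in F$ lie on the same side of $\mu_x$, that $g\le|\mu_x-\mu_y|\le2g$ for all $y\in F$, and that
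\[
|F|\ge\max\Big\{16,\ \exp\big(\eta\max_{y\in F}D_{xy}\big)\Big\}.
\]
Let $\Star(p)$ be the largest total value of a family of disjoint stars.
\end{itemize}

The first lemma says that every protocol pays for these subproblems.

\begin{lemma}\label{lem:hard}
Let $c:=2^{-27}$ and $n':=\lfloor cn\rfloor$. Then
\[
\Star(p)\le2N\,\OPT_{n'}(p),\qquad
\Pair(p)\le8N\,\OPT_{n'}(p)+Ne^{-cn\kappa^2}\,\one\{\norm p_\infty>1/2\}.
\]
\end{lemma}

The second says that they account for all of the error, whatever the shape of $p$.

\begin{lemma}\label{lem:decomp}
For every $p\in\triangle_k$, $\ N\big(\Sep_n(p)+\Low_n(p)\big)\lesssim\Pair(p)+\Star(p)$.
\end{lemma}

These two lemmas give the second inequality of Theorem~\ref{thm:char}. Together with Lemmas~\ref{lem:risk} and~\ref{lem:rem} they also give Theorem~\ref{thm:main}, since $e^{-cn\kappa^2}\lesssim r_n$. Indeed, $e^{-cn\kappa^2}\lesssim\sigma$ if $\eps\le1$, and $e^{-cn\kappa^2}\lesssim n^{-1/3}$ if $\eps\ge1$.

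The proof of Lemma~\ref{lem:hard} needs divergence bounds that are accurate at every privacy level.

\begin{lemma}\label{lem:kl}
Fix a fully interactive $\eps$-LDP protocol with $n'$ users. For $P,Q\in\triangle_k$, let $\mathbf P,\mathbf Q$ be the laws of the transcript when the samples are drawn from $P$ and $Q$. Put $\beta_z:=e^{-\eps}+\kappa Q_z$.
\begin{enumerate}
\item[(a)] If $\frac12\norm{P-Q}_1\le d$, and $\beta_z\ge\beta>0$ whenever $P_z\ne Q_z$, then
\[
\KL(\mathbf P\|\mathbf Q)\le3n'\kappa d\log(1+2\kappa d/\beta).
\]
\item[(b)] If $P$ is obtained from $Q$ by removing mass $\Delta\le1/2$ from one symbol $z$ and renormalizing, then
\[
\KL(\mathbf P\|\mathbf Q)\le8n'\kappa^2\Delta^2/\beta_z .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first reduce to one user. Let $\mathbf P_i$ be the law of the transcript when user $i$ samples from $Q$ and all others sample from $P$. By~\eqref{eq:factor},
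\[
\frac{\mathbf P(t)}{\mathbf Q(t)}=\prod_i\frac{\sum_xP_x\,g_i(t,x)}{\sum_xQ_x\,g_i(t,x)}=\prod_i\frac{\mathbf P(t)}{\mathbf P_i(t)}
\]
on the support of $\mathbf P$. Therefore $\KL(\mathbf P\|\mathbf Q)=\sum_i\KL(\mathbf P\|\mathbf P_i)$. When the other users sample from $P$, the map from $X_i$ to $T$ is an $\eps$-LDP channel $W$, and $\mathbf P=WP$ and $\mathbf P_i=WQ$. So it suffices to prove both bounds for $n'=1$.

Let $q:=WQ$ and $r_z(y):=W(y\mid z)/q(y)$. Expectations below are over $y\sim q$. By privacy,
\[
\big(Q_z+e^{-\eps}(1-Q_z)\big)W(y\mid z)\le q(y)\le e^\eps W(y\mid z),
\]
so $e^{-\eps}\le r_z\le1/\beta_z$. Write $r_z=e^{-\eps}+\kappa\rho_z$. Since $\E r_z=1$ and $\beta_z\ge e^{-\eps}$,
\begin{equation}\label{eq:rho}
\E\rho_z=1,\qquad0\le\rho_z\le\frac{1-e^{-2\eps}}{\kappa\beta_z}\le\frac2{\beta_z}.
\end{equation}

(a) Let $u$ and $v$ be the positive and negative parts of $P-Q$. They have equal mass, which is at most $d$. Thus $WP/q=1+U-U'$, where $U:=\kappa\sum_zu_z\rho_z$ and $U':=\kappa\sum_zv_z\rho_z$. By~\eqref{eq:rho}, both have mean at most $\kappa d$ and lie in $[0,w]$, where $w:=2\kappa d/\beta$. Also $U'\le\sum_zQ_zr_z=1$. The function $\psi(t):=(1+t)\log(1+t)-t$ is nonnegative and convex on $[-1,\infty)$. It satisfies $\psi(t)\le t^2$, and $\psi(t)\le t\log(1+t)$ for $t\ge0$. Therefore
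\[
\KL(WP\|q)=\E\psi(U-U')\le\E\psi(U)+\E\psi(-U')\le\kappa d\log(1+w)+\kappa d\min\{1,w\}.
\]
The claim follows because $\min\{1,w\}\le2\log(1+w)$.

(b) Here $WP/q=(1-\Delta r_z)/(1-\Delta)=1-\Delta\kappa(\rho_z-1)/(1-\Delta)$. Bounding the KL divergence by the $\chi^2$ divergence and using~\eqref{eq:rho} gives $\KL(WP\|q)\le4\Delta^2\kappa^2\,\E\rho_z^2\le8\Delta^2\kappa^2/\beta_z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Fix a protocol with at most $n'$ users and an estimator. Given disjoint blocks of symbols, we relabel $p$ at random, independently within each block. The $\ell_1$ error is at least the sum of the errors on the blocks. We bound the expected error on one block with the labels in all other blocks fixed. We use repeatedly that, by~\eqref{eq:compare},
\begin{equation}\label{eq:beta}
e^{-\eps}+\kappa p_y\ge\mu_y/n,\qquad\kappa/N\le6/n .
\end{equation}

\emph{Stars.} Consider a star with center $x$, leaves $F$ and value $g$. For $y\in F\cup\{x\}$, let $P^y$ be the distribution in which the probabilities of $x$ and $y$ are exchanged. We choose $y$ uniformly from $F\cup\{x\}$. For distinct $y$ and $y'$,
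\[
2g/N\le\lVert P^y-P^{y'}\rVert_1\le5g/N .
\]
Indeed, two coordinates differ by an amount between $g/N$ and $2g/N$, and at most one other coordinate differs, by at most $g/N$.

Let $Q$ be the average of the $P^y$, and let $y_0$ be a leaf of least probability. Each coordinate in the block carries the probability of a leaf in all but one of the $|F|+1$ configurations. Hence $Q_z\ge p_{y_0}/2$ throughout the block. We apply Lemma~\ref{lem:kl}(a) with $d=3g/N$ and $\beta=\mu_{y_0}/(2n)$. By~\eqref{eq:beta}, $\kappa d\le18g/n$, so
\[
\KL(\mathbf P^y\|\mathbf Q)\le54c\,g\log\Big(1+\frac{72g}{\mu_{y_0}}\Big)\le3888c\,D_{xy_0}\le\frac\eta4D_{xy_0}\le\frac14\log|F| .
\]
This also bounds the mutual information between $y$ and the transcript. As $|F|\ge16$, Fano's inequality shows that any guess of $y$ is wrong with probability at least $1/2$. Take the guess whose configuration is nearest to $\hp$ on the block. When it is wrong, the error on the block is at least $g/N$. So the expected error on the block is at least $g/(2N)$. Summing over disjoint stars proves the first bound.

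\emph{Pairs.} Consider a pair with $\Delta:=p_x-p_y\in(0,1/2]$. Choose uniformly between the distribution $P^0$ in which $x$ and $y$ keep their probabilities and the distribution $P^1$ in which they are exchanged. Removing mass $\Delta$ from $x$ in $P^0$ and removing it from $y$ in $P^1$ give the same vector. Let $R$ be its normalization. By Lemma~\ref{lem:kl}(b) and~\eqref{eq:beta}, for $i=0,1$,
\[
\KL(\mathbf R\|\mathbf P^i)\le K:=288c\,H_{xy}.
\]
Take any test between $P^0$ and $P^1$. For some $i$, the event $\mathcal E$ that it rejects $P^i$ has $\mathbf R(\mathcal E)\ge1/2$. By data processing, $K\ge\frac12\log(1/\mathbf P^i(\mathcal E))-\log2$. So the test errs with average probability at least $e^{-2K}/8\ge e^{-\eta H_{xy}}/8$. When the nearest-configuration test errs, the error on the block is at least $\Delta$. The expected error on the block is therefore at least the value of the pair divided by $8N$.

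A family of disjoint pairs contains at most one pair with $\Delta>1/2$, and none if $\norm p_\infty\le1/2$. Since $\mu_x\le n$, such a pair has $H_{xy}\ge N^2/(4n)\ge n\kappa^2/144$. Its value is at most $Ne^{-cn\kappa^2}$. Summing over the other pairs proves the second bound.
\end{proof}

The idea for Lemma~\ref{lem:decomp} is to ask how two symbols come to have the same count. If the count is unusual for both, such coincidences are rare and can be paid for by pairs. If it is usual for $x$ and unusual for $y$, then $x$ is often confused in this way only when there are exponentially many such $y$. These form the leaves of a star.

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
Any two light symbols have $H_{xy}\le16$. This is because $\max\{\mu_x,\mu_y\}$ is at least both $b$ and $|a_x-a_y|$, while $|a_x-a_y|\le4\theta$. Match the largest light symbol with the smallest, the second largest with the second smallest, and so on. The differences $|a_x-a_y|$ over these pairs add up to $N\Low_n(p)$, so $N\Low_n(p)\le e^{16\eta}\,\Pair(p)$.

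We now bound $\Sep_n(p)$, using the following fact. If $w_{xy}\ge0$ and all row and column sums of the matrix $(w_{xy}e^{\eta H_{xy}})$ are at most $C'$, then
\begin{equation}\label{eq:match}
\sum_{x,y}w_{xy}|\mu_x-\mu_y|\le4C'\,\Pair(p).
\end{equation}
To see this, select disjoint pairs greedily in order of decreasing value. Every pair meets a selected pair of at least the same value. The entries of the matrix whose indices meet a given selected pair add up to at most $4C'$. This proves~\eqref{eq:match}.

\emph{Step 1: a coupling.} For each $j$ with $\sum_zf_z(j)>0$, let
\[
M(x,y,j):=\frac{f_x(j)f_y(j)}{\sum_zf_z(j)} .
\]
This is symmetric in $x$ and $y$, and $\sum_yM(x,y,j)=f_x(j)$. Taking $\delta(j)=p_y$ for a random $y$, chosen with probability proportional to $f_y(j)$, gives
\begin{equation}\label{eq:coupling}
N\Sep_n(p)\le\sum_{x,y,j}M(x,y,j)\,|\mu_x-\mu_y| .
\end{equation}
Write $E_x(j):=D(j^2,\mu_x)$.

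\emph{Step 2: counts that are unusual for both symbols.} Let $w_{xy}$ be the sum of $M(x,y,j)$ over those $j$ for which both $E_x(j)$ and $E_y(j)$ are at least $H_{xy}/32$. By Lemma~\ref{lem:tail},
\[
\sum_yw_{xy}e^{\eta H_{xy}}\le\sum_jf_x(j)\,e^{32\eta E_x(j)}\le C_0 .
\]
The column sums obey the same bound by symmetry. By~\eqref{eq:match}, these terms contribute $O(\Pair(p))$ to~\eqref{eq:coupling}.

\emph{Step 3: counts that are usual for one symbol.} Let $m_{xy}$ be the sum of $M(x,y,j)$ over those $j$ with $E_x(j)<H_{xy}/32$. By symmetry, the remaining terms of~\eqref{eq:coupling} add up to at most $2\sum_{x,y}m_{xy}|\mu_x-\mu_y|$. For such a $j$, \eqref{eq:HD} gives
\[
(j-\sqrt{\mu_x})^2\le2E_x(j)<H_{xy}/16\le(\sqrt{\mu_x}-\sqrt{\mu_y})^2/4 .
\]
It follows that $|j-\sqrt{\mu_y}|\ge|\sqrt{\mu_x}-\sqrt{\mu_y}|/2$ and $j+\sqrt{\mu_y}\ge(\sqrt{\mu_x}+\sqrt{\mu_y})/2$. Multiplying these gives $|j^2-\mu_y|\ge|\mu_x-\mu_y|/4$, and hence $E_y(j)\ge D_{xy}/16$. Put $\lambda:=2^{-9}=16\eta$. Lemma~\ref{lem:tail} now yields
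\begin{equation}\label{eq:flow}
\sum_ym_{xy}\le1\quad\text{for every }x,\qquad\sum_xm_{xy}e^{\lambda D_{xy}}\le C_0\quad\text{for every }y.
\end{equation}

Fix a power of two $L_0$ so large that $e^{\lambda L/4}/(4C_0)\ge\max\{16,e^{\eta L}\}$ for all $L\ge L_0$. For a symbol $x$, a power of two $L>L_0$, and a side of $\mu_x$, consider the set of all $y$ with $\mu_y$ on that side and $L/2<D_{xy}\le L$. Call this set a \emph{shell} of $x$ at level $L$. On each side of $\mu_x$, the ratio $D_{xy}/|\mu_x-\mu_y|$ increases with $|\mu_x-\mu_y|$. So within one shell the distances $|\mu_x-\mu_y|$ differ by a factor of at most two. Call a shell $S$ of $x$ \emph{rich} if $\sum_{y\in S}m_{xy}>e^{-\lambda L/4}$.

Let $w_{xy}:=m_{xy}$ if $y$ is in no rich shell of $x$, and $w_{xy}:=0$ otherwise. Since $H_{xy}\le2D_{xy}$, the column sums of $(w_{xy}e^{\eta H_{xy}})$ are at most $C_0$ by~\eqref{eq:flow}. Its row sums are at most
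\[
e^{2\eta L_0}+2\sum_{L}e^{2\eta L-\lambda L/4}=O(1),
\]
where $L$ runs over the powers of two above $L_0$. By~\eqref{eq:match}, these terms also contribute $O(\Pair(p))$.

\emph{Step 4: turning rich shells into disjoint stars.} For each $x$ that has a rich shell, let $S_x$ be the rich shell that contains the farthest $\mu_y$ from $\mu_x$. Let $L_x$ be its level, and let $g_x:=\min_{y\in S_x}|\mu_x-\mu_y|$. By~\eqref{eq:flow}, the terms $m_{xy}|\mu_x-\mu_y|$ not yet counted add up to at most $\sum_x2g_x$.

Independently for each symbol, color it red or blue with equal probability. Independently for each blue $y$, assign it to at most one $x$ with $y\in S_x$, choosing $x$ with probability $m_{xy}e^{\lambda D_{xy}}/C_0$. These probabilities add up to at most one by~\eqref{eq:flow}. Let $F_x$ be the set assigned to $x$. Its size is a sum of independent Bernoulli variables, is independent of the color of $x$, and has mean
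\[
\E|F_x|\ge\frac{e^{-\lambda L_x/4}\,e^{\lambda L_x/2}}{2C_0}\ge2\max\{16,e^{\eta L_x}\}.
\]
By Chebyshev's inequality, $|F_x|$ is at least half of its mean with probability at least $1/2$. So with probability at least $1/4$, the symbol $x$ is red and is the center of a star with leaves $F_x$ and value $g_x$. All stars obtained in this way are disjoint. Taking expectations gives $\sum_xg_x\le4\,\Star(p)$, which completes the proof.
\end{proof}

\section{Sparse distributions and the size of the remainder}\label{sec:cons}

Throughout this section $\eps\le1$. Then $B\le4$, $\sqrt n/2\le\theta\le\sqrt n$, and $\eps/12\le\gamma\le\eps$.

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Fix $s$. Let $S$ be the set of the $s$ most likely symbols, and put $L:=\log(ek/s)$ and $\tau:=8\sqrt{nL}$. By Lemma~\ref{lem:risk}, it suffices to show that each of $N\Low_n(p)$, $NA_n(p)$ and $N\Sep_n(p)$ is $O(a(S^c)+s\tau)$.

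First, $N\Low_n(p)\le\sum_{x\text{ light}}a_x\le a(S^c)+4s\theta$. Next, we have $\mu_x\le n$, $|V|\le s+4a(S^c)/\theta$ and $\log(ek)\le sL$. Therefore
\[
NA_n(p)\le\theta\sqrt{sL}+|V|\sqrt n\lesssim s\tau+a(S^c).
\]

For $\Sep_n(p)$, take $N\delta(j):=(j^2-b)\,\one\{j^2-b>\tau\}$, and let $\nu_x:=J_x^2-\mu_x$. Since $0\le Z_x-J_x^2\le2\sqrt n$, Hoeffding's inequality gives $\Pr(|\nu_x|>t)\le2e^{-t^2/(2n)}$ for $t\ge4\sqrt n$. The loss $|a_x-N\delta(J_x)|$ is always at most $\tau+|\nu_x|$, whose mean is $O(\tau)$. We use this bound when $x\in S$ or $a_x>\tau/2$. For every other $x$, the loss is at most $a_x+|\nu_x|\one\{|\nu_x|>\tau/2\}$. The mean of the last term is $O(\tau e^{-8L})=O(\tau s/k)$. Summing over $x$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:remainder}]
Let $w:=C_2\sqrt{(\log m)/m}$, where $C_2$ is large in terms of $c_1$. Put $t:=1/(6\sqrt m)$, $s:=\lfloor1/(3\sqrt w)\rfloor$ and $k:=2s+1$. For $z\in\{0,1\}^s$, define $p^z$ by
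\[
p^z_{2i-1}=(2i-1)w+z_it,\qquad p^z_{2i}=2iw-z_it\qquad(i\in[s]),
\]
and place the remaining mass, which is at least $2/3$, on symbol $k$.

Changing one $z_i$ moves mass $t$. By Lemma~\ref{lem:kl}(a) with $\beta=e^{-1}$, the corresponding transcripts have KL divergence at most $6e\,mt^2\le1/2$. By Pinsker's inequality, for uniformly random $z$ every test for $z_i$ errs with probability at least $1/4$. Summing over the $s$ blocks as in Lemma~\ref{lem:hard}, some $z$ has $\E\norm{\hp-p^z}_1\ge st/4$. This is of order $(m\log m)^{-1/4}/\sqrt{C_2}$.

On the other hand, for large $m$ the entries of $p^z$ are at least $w/2$ apart. A protocol that knows their multiset can run the hashing mechanism with $n_1=\lfloor c_1n\rfloor$ users, and round the unbiased estimate of each entry to the nearest known value. By Hoeffding's inequality, each entry is wrong with probability at most $2\exp(-n_1\gamma^2w^2/8)\le2m^{-2}$, once $C_2$ is large. Hence $\OPT_{n_1}(p^z)\le2k/m^2\le2/m$. For large $m$, $C_1$ times this is less than $st/8$.
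\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABDJ} F.~Abramovich, Y.~Benjamini, D.~Donoho, and I.~Johnstone. Adapting to unknown sparsity by controlling the false discovery rate. \emph{Annals of Statistics}, 2006.
\bibitem{ACLST} J.~Acharya, C.~Canonne, Y.~Liu, Z.~Sun, and H.~Tyagi. Interactive inference under information constraints. arXiv:2007.10976.
\bibitem{AKLS} J.~Acharya, P.~Kairouz, Y.~Liu, and Z.~Sun. Estimating sparse discrete distributions under local privacy and communication constraints. arXiv:2011.00083.
\bibitem{BB} T.~Berrett and C.~Butucea. Locally private non-asymptotic testing of discrete distributions is faster using interactive mechanisms. arXiv:2005.12601.
\bibitem{BGMNW} M.~Braverman, A.~Garg, T.~Ma, H.~Nguyen, and D.~Woodruff. Communication lower bounds for statistical estimation problems via a distributed data processing inequality. In \emph{STOC}, 2016.
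\bibitem{CKO} W.-N.~Chen, P.~Kairouz, and A.~\"Ozg\"ur. Pointwise bounds for distribution estimation under communication constraints. arXiv:2110.03189.
\bibitem{DJW} J.~Duchi, M.~Jordan, and M.~Wainwright. Local privacy and statistical minimax rates. In \emph{FOCS}, 2013.
\bibitem{DRogers} J.~Duchi and R.~Rogers. Lower bounds for locally private estimation via communication complexity. arXiv:1902.00582.
\bibitem{DRuan} J.~Duchi and F.~Ruan. The right complexity measure in locally private estimation: It is not the Fisher information. \emph{Annals of Statistics}, 2024.
\bibitem{GR} E.~Greenshtein and Y.~Ritov. Asymptotic efficiency of simple decisions for the compound decision problem. In \emph{Optimality: The Third Erich L. Lehmann Symposium}, 2009.
\bibitem{HNSW} Y.~Han, J.~Niles-Weed, Y.~Shen, and Y.~Wu. Besting Good--Turing: Optimality of non-parametric maximum likelihood for distribution estimation. arXiv:2509.07355.
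\bibitem{JM} F.~Jelinek and R.~Mercer. Probability distribution estimation from sparse data. \emph{IBM Technical Disclosure Bulletin}, 1985.
\bibitem{JG} J.~Jia and N.~Gong. Calibrate: Frequency estimation and heavy hitter identification with local differential privacy via incorporating prior knowledge. arXiv:1812.02055.
\bibitem{JMNR} M.~Joseph, J.~Mao, S.~Neel, and A.~Roth. The role of interactivity in local differential privacy. arXiv:1904.03564.
\bibitem{JMR} M.~Joseph, J.~Mao, and A.~Roth. Exponential separations in local differential privacy. In \emph{SODA}, 2020.
\bibitem{KBR} P.~Kairouz, K.~Bonawitz, and D.~Ramage. Discrete distribution estimation under local privacy. In \emph{ICML}, 2016.
\bibitem{OS} A.~Orlitsky and A.~T. Suresh. Competitive distribution estimation. arXiv:1503.07940.
\bibitem{Robbins} H.~Robbins. Asymptotically subminimax solutions of compound statistical decision problems. In \emph{Second Berkeley Symposium on Mathematical Statistics and Probability}, 1951.
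\bibitem{VV} G.~Valiant and P.~Valiant. Instance optimal learning of discrete distributions. In \emph{STOC}, 2016.
\bibitem{WBLJ} T.~Wang, J.~Blocki, N.~Li, and S.~Jha. Locally differentially private protocols for frequency estimation. In \emph{USENIX Security}, 2017.
\bibitem{WLLSL} T.~Wang, M.~Lopuha\"a-Zwakenberg, Z.~Li, B.~\v{S}kori\'c, and N.~Li. Locally differentially private frequency estimation with consistency. arXiv:1905.08320.
\bibitem{YFT} J.~Ye, V.~Feldman, and K.~Talwar. Instance-optimality for private KL distribution estimation. arXiv:2505.23620.
\bibitem{YB} M.~Ye and A.~Barg. Optimal schemes for discrete distribution estimation under locally differential privacy. arXiv:1702.00610.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}

Write $\mu=\mu_x$ and $D=D(j^2,\mu)$. We use the Chernoff bounds for a binomial variable $Z$ with mean $\mu$: for $t\ge0$,
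\[
\Pr\big(Z\ge(1+t)\mu\big)\le e^{-\mu\psi(t)},\qquad\Pr\big(Z\le(1-t)\mu\big)\le e^{-\mu t^2/2},
\]
where $\psi(t)=(1+t)\log(1+t)-t\ge\frac t2\log(1+t)$.

If $j^2\ge\mu$, the first bound gives $f_x(j)\le\Pr(Z_x\ge j^2)\le e^{-D/2}$.

If $j^2<\mu$, put $u:=\sqrt\mu-j$, so that $D\le(\mu-j^2)^2/\mu\le4u^2$. If $u\le1$, then $2e^{-D/16}\ge1$ and there is nothing to prove. If $u>1$, the second bound gives
\[
f_x(j)\le\Pr\big(Z_x\le(j+1)^2\big)\le e^{-(u-1)^2/2}\le e^{1/2-u^2/4}\le2e^{-D/16}.
\]

By~\eqref{eq:HD}, $D\ge(j-\sqrt\mu)^2/2$. This gives the second inequality of the lemma, and also
\[
\sum_jf_x(j)\,e^{D(j^2,\mu)/32}\le2\sum_je^{-(j-\sqrt\mu)^2/64}=O(1).
\]

\section{Proof of Lemma~\ref{lem:risk} and Lemma~\ref{lem:rem}}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:risk}]
Let $q$ be the positive part of $\tilde a/N$. Normalizing $q$ moves it by $|1-\norm q_1|\le\norm{q-p}_1$. Hence $\norm{\hp-p}_1\le2\norm{\tilde a-a}_1/N$, and it suffices to bound $\E\norm{\tilde a-a}_1$.

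For a nonempty set $G$, let $\bar a_G:=a(G)/|G|$ and $\disp(G):=\sum_{x\in G}|a_x-\bar a_G|$. By the triangle inequality,
\begin{equation}\label{eq:disp}
\disp(G)\le2\sum_{x\in G}|a_x-t|\qquad\text{for every }t\in\mathbb R .
\end{equation}
For a group $G$, let $\xi_G:=\hat a_G-a(G)$. By~\eqref{eq:counts}, conditionally on the first $n$ users, $\xi_G$ has mean zero and variance at most $\mu(G)=|G|(b+\bar a_G)$.

The error on a kept group $G$ is at most $\disp(G)+|\xi_G|$. Since $a([k])=N$, the error on the pool, if it is nonempty, is at most $\disp(G_*)+\sum_{G\text{ kept}}|\xi_G|$. Apply~\eqref{eq:disp} to $G_*$, with $t\in[0,4\theta]$ a median of the light signals, or $t=0$ if there are none. This gives
\[
\disp(G_*)\le2N\Low_n(p)+2\sum_{x\in G_*\text{ heavy}}a_x .
\]
Altogether,
\begin{equation}\label{eq:total}
\norm{\tilde a-a}_1\le2N\Low_n(p)+\sum_G\big(\disp(G)+2\Gamma_G\big),
\end{equation}
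where the sum is over groups, and
\[
\Gamma_G:=\one\{G\text{ kept}\}\,|\xi_G|+\one\{G\text{ not kept}\}\sum_{x\in G\text{ heavy}}a_x .
\]

Let $\E'$ denote expectation over the last $n$ users. We claim that
\begin{equation}\label{eq:group}
\E'\Gamma_G\lesssim\disp(G)+\theta+\sqrt{\mu(G\cap V)} .
\end{equation}
Write $g=|G|$ and $\bar a=\bar a_G$. If $\bar a\le2\theta$, then each heavy $x$ has $a_x\le2(a_x-\bar a)$, so the second term of $\Gamma_G$ is at most $2\,\disp(G)$. If $\bar a>2\theta$ and $G$ is not kept, then $\hat a_G\le a(G)/2$, so that term is at most $a(G)\le2|\xi_G|$. There are now three cases.
\begin{itemize}
\item Suppose $\bar a\le\theta/2$. Keeping $G$ requires $\xi_G>g\theta/2$, so
\[
\E'\big[\one\{G\text{ kept}\}\,|\xi_G|\big]\le\frac{g(b+\theta/2)}{g\theta/2}\le3\theta .
\]
\item Suppose $\bar a>\theta/2$ and at least half of $G$ is visible. Visible symbols have larger $\mu_x$ than the others, so $\E'|\xi_G|\le\sqrt{\mu(G)}\le\sqrt{2\mu(G\cap V)}$.
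\item Suppose $\bar a>\theta/2$ and less than half of $G$ is visible. At least $g/2$ symbols have $a_x<\theta/4<\bar a/2$, so $\disp(G)\ge g\bar a/4$. Also $b\le\theta^2\le4\bar a^2$ and $\bar a\le2\bar a^2$. Hence $\E'|\xi_G|\le\sqrt{6g}\,\bar a\le10\,\disp(G)$.
\end{itemize}
This proves~\eqref{eq:group}. We now sum its three terms over the groups and average over the first $n$ users.

Let $\delta$ attain $\Sep_n(p)$. Applying~\eqref{eq:disp} to $G_j$ with $t=N\delta(j)$ gives $\E\sum_G\disp(G)\le2N\Sep_n(p)$.

By Jensen's inequality, Lemma~\ref{lem:tail} and subadditivity of the square root,
\[
\E\sum_j\sqrt{\mu(G_j\cap V)}\le\sum_j\sqrt{\sum_{x\in V}f_x(j)\mu_x}\le\sum_i\sqrt{2\mu(V_i)}\sum_je^{-(|j-i|-1)_+^2/64}\lesssim\sum_i\sqrt{\mu(V_i)} .
\]

Finally, every visible $x$ has $\sqrt{\mu_x}\ge\theta/2$. So for a group that meets $V$, the term $\theta$ is at most $2\sqrt{\mu(G\cap V)}$, which we have just bounded. A symbol outside $V$ has $0\le\sqrt{\mu_x}-\sqrt b\le1$. By Lemma~\ref{lem:tail} and a union bound, the expected number of groups that do not meet $V$ is at most
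\[
\sum_j\min\Big\{1,\ 2k\,e^{-(|j-\sqrt b|-1)_+^2/32}\Big\}\lesssim\sqrt{\log(ek)} .
\]
Substituting these bounds into~\eqref{eq:total} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rem}]
By~\eqref{eq:compare}, $\theta/N\lesssim\sigma+1/(n\kappa)$, which takes care of the first term of $A_n(p)$. For the second term we may assume that $V$ is nonempty. List the nonempty sets $V_i$, in increasing order of $i$, as $U_1,\dots,U_R$. Every $x\in U_r$ satisfies
\begin{equation}\label{eq:level}
a_x\ge\max\{r\theta,r^2\}/16 .
\end{equation}
For $r\le2$ this holds because $x$ is visible. For $r\ge3$ we have $\sqrt{\mu_x}\ge\sqrt b+r-2\ge\sqrt b+r/3$, so $a_x\ge(r\sqrt b+r^2)/9$, which implies~\eqref{eq:level}.

Since $\sum_ra(U_r)\le N$, summing~\eqref{eq:level} over $r$ gives $R\lesssim N^{1/3}$ and $R\lesssim\sqrt{N/\theta}\lesssim\sigma^{-1/2}$. Inequality~\eqref{eq:level} also gives
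\[
b\,|U_r|\le\frac{16b\,a(U_r)}{r\theta}\le\frac{16\sqrt b\,a(U_r)}r .
\]
As $\mu(U_r)=a(U_r)+b|U_r|$, the Cauchy--Schwarz inequality yields
\[
\sum_r\sqrt{\mu(U_r)}\le\sum_r\sqrt{a(U_r)}+4b^{1/4}\sum_r\sqrt{\frac{a(U_r)}r}\le\sqrt{RN}+4b^{1/4}\sqrt{N(1+\log R)} .
\]
After division by $N$, the right side is $O\big((n\kappa)^{-1/3}+\sqrt{\sigma\log(2+1/\sigma)}\big)$ by~\eqref{eq:compare}.
\end{proof}

\end{document}
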